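\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of sharp heat kernel estimates]
{A short proof of sharp heat kernel estimates \\
on compact rank-one symmetric spaces \\
and for Jacobi expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nowak, Sj\"ogren and Szarek determined, up to multiplicative constants, the heat kernel of every compact
rank-one symmetric space. We give a short elementary proof of their theorem. The kernel is placed
between an explicit subsolution and an explicit supersolution of the heat equation, which differ by one choice
of sign. A single computation covers both bounds, all the spaces and all pairs of points.
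With a small change it also gives the sharp bounds for the Jacobi heat kernel with parameters $\alpha,\beta \ge -1/2$.
\end{abstract}

\maketitle

\section{Description of results} \label{sec:desc}

Let $\M$ be a compact rank-one Riemannian symmetric space of real dimension $d$, with heat kernel $K_t(x,y)$.
The points farthest from a given point form its antipodal manifold, whose dimension we denote by $\tilde d$.
The main theorem of Nowak, Sj\"ogren and Szarek \cite[Theorem 4.1]{NSS2} states that
\begin{equation} \label{mbnd}
K_t(x,y) \simeq \big[t+\diam\M-\dist(x,y)\big]^{-(d-\tilde d-1)/2}\,
\frac{1}{t^{d/2}} \exp\bigg(-\frac{\dist^2(x,y)}{4t}\bigg)
\end{equation}
for all $x,y \in \M$ and bounded $t>0$. Our purpose is to give a direct proof of this estimate, see Theorem \ref{thm:main}.

General results such as the Gaussian bounds of Li and Yau \cite{LY} lose a constant in the exponent, and so
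cannot detect the first factor in \eqref{mbnd}. Molchanov \cite{Mo} treated antipodal points on a sphere, and the
uniform estimate on spheres was obtained in \cite{NSS1}. The proof of \eqref{mbnd} in \cite{NSS2} starts from that theorem.
It uses an addition formula to identify $K_t$ with a Jacobi heat kernel, writes the latter as an
integral of a spherical kernel by the Dijksma--Koornwinder product formula \cite{DK}, and then estimates
this integral uniformly in several parameters. Nowak, Plewa and Szarek \cite{NPS} have since streamlined the argument
and made its constants explicit. Their version also rests on estimates for odd-dimensional spheres and on the product formula.

The proof given here needs no eigenfunctions, no special functions and no earlier heat kernel estimate.
Apart from the basic properties of the heat kernel of a closed manifold, it uses only the formula for the volume
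of $\M$ in polar coordinates. Suppose that $\diam \M=\pi$, and put
$r=\dist(x,y)$, $\rho=(\pi^2-r^2)/2$ and $b=(d-\tilde d-1)/2$. We consider the two functions
\begin{equation} \label{U}
U_{\pm}(t,r)=\frac{e^{-r^2/(4t)}}{(4\pi t)^{d/2}}\, \frac{w(r)}{(\rho+\lambda t)^{b}}\,
\exp\bigg(\pm\Big[Nt+\frac{2\lambda^2t}{3(\rho+\lambda t)}\Big]\bigg),
\end{equation}
where $w \simeq 1$ is an elementary function and $\lambda, N$ are large constants. The last factor stays between two positive
constants, so both functions have the size asserted in \eqref{mbnd}. Differentiation shows that for small $t$
the function $U_+$ is a supersolution and $U_-$ is a subsolution. Green's formula then gives $U_-\le K_t\le U_+$.

Comparison with sub- and supersolutions is a classical method, and we use it in the manner of Cheeger and Yau \cite{CY}.
For $\lambda=N=0$, formula \eqref{U} is the first term of the Minakshisundaram--Pleijel parametrix \cite{MP}, which
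blows up on the antipodal manifold if $b>0$. Nowak and Sj\"ogren \cite{NS} proved a comparison principle between Jacobi
heat kernels with different parameters. The work closest to ours in method is that of Plewa \cite{Pl}, who
corrects and extends an approach of Graczyk and Sawyer \cite{GS}. He obtains sharp bounds for the \emph{non-compact} Jacobi heat
kernel from explicit barriers, some of which also carry bounded exponential factors. That setting has no cut locus,
and for small $t$ the first term of a parametrix suffices there. What we add is the modification \eqref{U},
which keeps the comparison valid up to and on the cut locus.

As a supplement, we show that the same computation yields the sharp Jacobi heat kernel bounds of
\cite[Theorem 3.1]{NSS2}, that is, for $\alpha,\beta\ge -1/2$; see Theorem \ref{thm:jac}.
We do not treat the remaining parameters $\alpha,\beta>-1$, which were settled in \cite{NSS3}.
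Nor do we revisit the applications to the ball and the simplex, for which see \cite{NSS2,Ha}.

Section \ref{sec:prep} contains the construction of $U_\pm$, and Section \ref{sec:sym} completes the proof of
\eqref{mbnd}. The Jacobi kernel is dealt with in Section \ref{sec:jac}, which is not needed for \eqref{mbnd}.

\section{Technical preparation} \label{sec:prep}

Fix real numbers $a,b\ge 0$. The relations $X\lesssim Y$ and $X=O(Y)$ mean $X\le CY$ and $|X|\le CY$, respectively,
and $X\simeq Y$ means $X\lesssim Y\lesssim X$. In this section all constants depend only on $a$ and $b$.
A prime on a function of $(t,r)$ denotes the derivative in $r$. For $0<r<\pi$ let
$$
A(r)=\Big(2\sin\frac r2\Big)^{2a}\Big(\cos\frac r2\Big)^{2b}, \qquad
Lf=f''+\frac{A'}{A}f'=f''+\Big(a\cot\frac r2-b\tan\frac r2\Big)f',
$$
and let $\Theta(r)=A(r)/r^{2a}$, with $\Theta(0)=1$. The Gaussian $g(t,r)=(4\pi t)^{-a-1/2}e^{-r^2/(4t)}$ satisfies
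\begin{equation} \label{flat}
\partial_t g=g''+\frac{2a}{r}\,g'.
\end{equation}

The following lemma provides the two barriers.

\begin{lem} \label{lem:bar}
There exist $\delta>0$ and smooth functions $U_+$, $U_-$ on $(0,\delta]\times[-\pi,\pi]$, even in $r$, such that
\begin{itemize}
\item[(i)] $U_\pm(t,r)\simeq (t+\pi-r)^{-b}\,g(t,r)$ for $0\le r\le\pi$;
\item[(ii)] $U_\pm/g\to\Theta^{-1/2}$ as $t\to0$, locally uniformly in $r\in[0,\pi)$;
\item[(iii)] $\pm U_\pm'(t,\pi)>0$;
\item[(iv)] $\pm(\partial_t-L)U_\pm\ge0$ for $0<r<\pi$.
\end{itemize}
\end{lem}

Property (iv) will come from an inequality between rational functions of one variable.

\begin{lem} \label{lem:ric}
Let $\lambda=20(b+1)$ and
$$
q_\pm(z)=\frac{b}{z+\lambda}\pm\frac23\Big(\frac{\lambda}{z+\lambda}\Big)^2, \qquad
R_\pm=\frac{dq_\pm}{dz}+q_\pm-q_\pm^2+\frac bz\,(2q_\pm-1).
$$
Then
$$
\pm R_\pm(z)\ge\frac{1+b/z}{10(1+z)^2}, \qquad z>0.
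$$
\end{lem}

\begin{proof}
Put $s=z+\lambda$, $\kappa=\pm2/3$ and $v=\kappa\lambda^2/s^2$. Then $q_\pm=b/s+v$ and $dq_\pm/dz=-b/s^2-2v/s$, so
$$
R_\pm=v(1-v)-\frac{2(b+1)v}{s}-\frac{b(b+1)}{s^2}+\frac{2bv}{z}-\frac{b(\lambda-2b)}{zs}.
$$
Since $1/(zs)=(1+\lambda/z)/s^2$, this can be written as
$$
\frac{s^2}{\lambda^2}\,R_\pm=\bigg[\kappa(1-v)-\frac{2\kappa(b+1)}{s}-\frac{b(\lambda+1-b)}{\lambda^2}\bigg]
+\frac bz\bigg[2\kappa-1+\frac{2b}{\lambda}\bigg].
$$
We have $\pm\kappa(1-v)\ge2/9$, because $|v|\le 2/3$, and $\pm(2\kappa-1)\ge1/3$. The three fractions inside the brackets are at most
$1/15$, $1/20$ and $1/10$ in absolute value. Hence each bracket has the sign $\pm$ and modulus at least $1/10$.
Finally, $\lambda/s\ge1/(1+z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bar}]
Let $0<t\le1$, and put $\rho=(\pi^2-r^2)/2$ and $z=\rho/t$. With $\lambda$ as in Lemma \ref{lem:ric}, define
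$$
w=\rho^b\,\Theta^{-1/2}=\Big(\frac{r}{2\sin(r/2)}\Big)^{a}\Big(\frac{\rho}{\cos(r/2)}\Big)^{b}, \qquad
h_\pm=t^{-b}(z+\lambda)^{-b}\exp\Big(\pm\frac{2\lambda^2}{3(z+\lambda)}\Big).
$$
These functions are even in $r$, smooth and strictly positive on the closed interval $[-\pi,\pi]$. We set
$$
F_\pm=w\,g\,h_\pm, \qquad U_\pm=e^{\pm Nt}F_\pm,
$$
where $N$ will be chosen at the end. Properties (i) and (ii) hold because $h_\pm\simeq(t+\rho)^{-b}$ and $\rho\simeq\pi-r$ on $[0,\pi]$,
while $h_\pm\to\rho^{-b}$ locally uniformly on $[0,\pi)$ as $t\to0$.

From now on we omit the subscripts $\pm$. With $q=q_\pm(z)$, the chain rule gives
\begin{equation} \label{dh}
\frac{h'}{h}=\frac rt\,q, \qquad
\frac{h''}{h}=\frac qt+\frac{r^2}{t^2}\Big(q^2-\frac{dq}{dz}\Big), \qquad
\frac{\partial_th}{h}=\frac{zq-b}{t}.
\end{equation}
Since $g'/g=-r/(2t)$, at $r=\pi$ we obtain
$$
\frac{F'}{F}=\frac{\pi}{t}\Big(q(0)-\frac12\Big)+\frac{w'(\pi)}{w(\pi)}.
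$$
As $q_+(0)\ge2/3$ and $q_-(0)<0$, property (iii) holds for all small $t$.

It remains to prove (iv). The definition of $w$ says that $w^2A=r^{2a}\rho^{2b}$, so
$2w'/w+A'/A=2a/r-2br/\rho$. Together with \eqref{flat} and the product rule, this yields
\begin{equation} \label{prod}
\frac{(\partial_t-L)F}{F}=\frac{\partial_th}{h}-\frac{h''}{h}-\Big(\frac{2a}{r}-\frac{2br}{\rho}\Big)\frac{h'}{h}
-\frac{2g'}{g}\Big(\frac{h'}{h}-\frac{br}{\rho}\Big)-\frac{Lw}{w}.
\end{equation}
Inserting \eqref{dh}, $2g'/g=-r/t$ and $\rho=tz$, we get
\begin{equation} \label{key}
\frac{(\partial_t-L)F}{F}=\frac{r^2}{t^2}\,R(z)+\frac{zq-b-(2a+1)q}{t}-\frac{Lw}{w}.
\end{equation}
Both $q$ and $zq-b$ are $O(1/(1+z))$, and $t(1+z)=t+\rho$. So the middle term on the right is $O(1/(t+\rho))$.
For the last term, $w'(0)=0$ and $\tan(r/2)\lesssim1/\rho$ imply
$$
\frac{|Lw|}{w}\lesssim1+\frac b\rho=\frac{t+\rho+b+b/z}{t+\rho}\lesssim\frac{1+b/z}{t+\rho}.
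$$
Applying Lemma \ref{lem:ric} to the first term, we conclude that for some $c,C>0$
\begin{equation} \label{ineq}
\pm\frac{(\partial_t-L)F}{F}\ge\frac{1+b/z}{t+\rho}\bigg(\frac{c\,r^2}{t+\rho}-C\bigg).
\end{equation}

Recall that $r^2=\pi^2-2\rho$. We may therefore choose $\delta\in(0,1]$ so small that the right-hand side of \eqref{ineq}
is positive when $t,\rho\le\delta$, and that (iii) holds for $t\le\delta$.
When $t\le\delta\le\rho$ we have $z\gtrsim1$ and $t+\rho\ge\delta$, so the right-hand side is bounded below by a constant $-N<0$.
With this $N$, property (iv) follows.
\end{proof}

\section{Heat kernel estimates on compact rank-one symmetric spaces} \label{sec:sym}

Let $\M$, $d$ and $\tilde d$ be as in Section \ref{sec:desc}. Thus $\M$ is a sphere, a real, complex or
quaternionic projective space, or the Cayley plane, and $\tilde d$ equals $0$, $d-1$, $d-2$, $d-4$ or $8$, respectively.
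The pair $(d,\tilde d)$ determines $\M$ up to scaling. Write $\Delta$ for the Laplace--Beltrami operator and
$d\omega$ for the Riemannian volume. We shall use two textbook facts.

The first holds on every closed connected manifold, see \cite[Chapters VI and VIII]{Ch}. The kernel $K_t(x,y)$ of $e^{t\Delta}$
is smooth, symmetric and strictly positive for $t>0$, it solves the heat equation, and the probability measures
$K_t(x,\cdot)\,d\omega$ tend weakly to the unit mass at $x$ as $t\to0$.

The second describes polar coordinates, see \cite{He1} or \cite[Chapter I, \S4]{He2}. Assume that $\diam\M=\pi$ and take
\begin{equation} \label{ab}
a=\frac{d-1}{2}, \qquad b=\frac{d-\tilde d-1}{2}.
\end{equation}
For each $x\in\M$, the map $\exp_x$ is a diffeomorphism from the open ball of radius $\pi$ in $T_x\M$ onto the complement of the
antipodal manifold of $x$, a set of full measure. In these coordinates $d\omega=\Theta(|\xi|)\,d\xi$.
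In other words, the volume density in polar coordinates is $A(r)$. Consequently, $\Delta$ acts as $L$ on functions of
$r=\dist(x,\cdot)$ in the region $0<r<\pi$.

\begin{thm}[{\cite[Theorem 4.1]{NSS2}}] \label{thm:main}
Let $\M$ be a compact rank-one symmetric space of dimension $d\ge1$, and let $0<T<\infty$.
Then \eqref{mbnd} holds uniformly in $x,y\in\M$ and $0<t\le T$.
Once the normalization of the metric is fixed, the constants depend only on $d$, $\tilde d$ and $T$.
\end{thm}

\begin{proof}
Multiplying all lengths by $\sigma$ replaces $K_t$ by $\sigma^{-d}K_{t/\sigma^2}$, so we may assume that $\diam\M=\pi$.
Take $\delta$ and $U_\pm$ from Lemma \ref{lem:bar} with the parameters \eqref{ab}. For $\delta\le t\le T$, both sides of
\eqref{mbnd} are positive continuous functions on a compact set, hence comparable. By (i), it is therefore enough to show that
\begin{equation} \label{sand}
U_-\big(t,\dist(x,y)\big)\le K_t(x,y)\le U_+\big(t,\dist(x,y)\big), \qquad 0<t\le\delta.
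\end{equation}

Fix $x$, $y$ and $t\le\delta$, and regard $U=U_\pm$ as a function on $(0,\delta]\times\M$ through $r=\dist(x,\cdot)$.
This function and its time derivative are continuous. Since $U$ is even in $r$, it is smooth where $r<\pi$.
Put $u(\tau,\cdot)=K_{t-\tau}(y,\cdot)$ and
$$
J(\tau)=\int_{\M}U(\tau,\cdot)\,u(\tau,\cdot)\,d\omega, \qquad 0<\tau<t.
$$
As $\tau\to t$, we have $J(\tau)\to U(t,\dist(x,y))$. To find the limit as $\tau\to0$, write
$U\,d\omega=(U/g)\,\Theta\cdot g(\tau,|\xi|)\,d\xi$ and note that $g(\tau,|\xi|)$ is the Euclidean heat kernel on $T_x\M$.
By (ii), the factor $(U/g)\,\Theta$ tends to $\Theta^{1/2}$ uniformly for $r\le\pi/2$. By (i), the
region $r\ge\pi/2$ has exponentially small mass. Since $\Theta(0)=1$, it follows that $J(\tau)\to K_t(x,y)$.
So \eqref{sand} will follow if $\pm\, dJ/d\tau\ge0$.

Let $B$ be the geodesic ball with center $x$ and radius $\ell<\pi$. We have $\partial_\tau u=-\Delta u$, and
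$U$ and $U'$ are constant on $\partial B$. Green's formula therefore gives
$$
\int_B\partial_\tau(Uu)\,d\omega=\int_Bu\,(\partial_\tau-\Delta)U\,d\omega
+U'(\tau,\ell)\int_{\partial B}u\,dS-U(\tau,\ell)\int_B\Delta u\,d\omega.
$$
After multiplication by $\pm1$, the first term on the right is non-negative by (iv). So is the second, by (iii),
when $\ell$ is close to $\pi$. As $\ell\to\pi$, the third term tends to $0$, because $\int_{\M}\Delta u\,d\omega=0$,
and the left-hand side tends to $dJ/d\tau$. Thus $\pm\, dJ/d\tau\ge0$.
\end{proof}

\begin{rem}
Inequality \eqref{sand} contains more than \eqref{mbnd}. For $\diam\M=\pi$, the formula for $U_\pm$ shows that
$$
K_t(x,y)=\frac{e^{-r^2/(4t)}}{(4\pi t)^{d/2}}\,\Theta(r)^{-1/2}\exp\bigg(O\Big(\frac{t}{\pi-r}\Big)\bigg),
\qquad r=\dist(x,y)<\pi,\quad 0<t\le\delta.
$$
So the classical first-order asymptotics remain valid as long as $t/(\pi-r)\to0$.
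\end{rem}

\section{Heat kernel estimates for Jacobi expansions} \label{sec:jac}

Let $\alpha,\beta\ge-1/2$, and use the notation of Section \ref{sec:prep} with $a=\alpha+1/2$ and $b=\beta+1/2$.
Let $p_n$ be the orthonormal polynomials for the weight $(1-x)^\alpha(1+x)^\beta$ on $[-1,1]$. The Jacobi heat kernel is
$$
G_t^{\alpha,\beta}(x,y)=\sum_{n=0}^\infty e^{-tn(n+\alpha+\beta+1)}p_n(x)p_n(y).
$$
We recall its standard properties, see \cite{KM} and \cite{NS}. It is smooth and strictly positive on
$(0,\infty)\times[-1,1]^2$, and $G_t^{\alpha,\beta}(x,y)=G_t^{\beta,\alpha}(-x,-y)$. As a function of $(t,r)$,
the kernel $G_t^{\alpha,\beta}(\cos r,\cos\psi)$ is annihilated by $\partial_t-L$. Finally,
$2^{\beta-\alpha}G_t^{\alpha,\beta}(\cos r,\cos\psi)A(r)\,dr$ is a probability measure on $[0,\pi]$
which tends weakly to the unit mass at $\psi$ as $t\to0$.

\begin{thm}[{\cite[Theorem 3.1]{NSS2}}] \label{thm:jac}
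Let $\alpha,\beta\ge-1/2$. Then, uniformly in $\varphi,\psi\in[0,\pi]$ and $0<t\le1$,
$$
G_t^{\alpha,\beta}(\cos\varphi,\cos\psi)\simeq
[t+\varphi\psi]^{-\alpha-1/2}\big[t+(\pi-\varphi)(\pi-\psi)\big]^{-\beta-1/2}
\frac1{\sqrt t}\exp\bigg(-\frac{(\varphi-\psi)^2}{4t}\bigg).
$$
\end{thm}

\begin{proof}
By symmetry and continuity we may assume that $0<\varphi\le\pi/2$. Put $k=1-\varphi/\pi\in[1/2,1)$.
All constants below are independent of $\varphi$. As is done in the non-compact case in \cite[Section 4.1]{Pl},
we start from the Bessel heat kernel instead of the Gaussian. So now
$$
g(t,r)=\frac{1}{2t}\,(r\varphi)^{-\alpha}\exp\Big(-\frac{r^2+\varphi^2}{4t}\Big)I_\alpha\Big(\frac{r\varphi}{2t}\Big).
$$
This function extends to a smooth, positive and even function of $r$, and it solves \eqref{flat}. The measures $g\,r^{2a}dr$ on $(0,\infty)$ have mass $1$
and tend weakly to the unit mass at $\varphi$ as $t\to0$; see \cite[Chapter XI, \S1]{RY}. We also use the formulas
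$(x^{-\alpha}I_\alpha(x))'=x^{-\alpha}I_{\alpha+1}(x)$ and $I_\nu(x)=(2\pi x)^{-1/2}e^x(1+O(1/x))$ as $x\to\infty$,
see \cite[Chapter 5]{Le}. They give $xI_{\alpha+1}(x)/I_\alpha(x)=x+O(1)$ for all $x>0$, and
\begin{align}
g&\simeq(t+r\varphi)^{-a}\,t^{-1/2}e^{-(r-\varphi)^2/(4t)}, \label{gsize}\\
\frac{2rg'}{g}&=-\frac{r(r-\varphi)}{t}+O(1)=-\frac{kr^2}{t}+O\Big(1+\frac\rho t\Big), \qquad 0\le r\le\pi. \label{gder}
\end{align}
The last step uses $r-\varphi=kr-\varphi(\pi-r)/\pi$.

We claim that Lemma \ref{lem:bar} holds for this $g$. Take $F_\pm=w(r)\,g(t,r)\,h_\pm(t/k,r)$ and
$U_\pm=e^{\pm Nt}F_\pm$, and let now $z=k\rho/t$. Properties (i) and (ii) are clear.
At $r=\pi$, \eqref{gder} gives $F'/F=(k\pi/t)(q(0)-1/2)+O(1)$, which implies (iii) for small $t$.
Identity \eqref{prod} relied on no property of $g$ other than \eqref{flat}. Combined with \eqref{gder}, it gives in place of \eqref{key}
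$$
\frac{(\partial_t-L)F}{F}=\frac{k^2r^2}{t^2}\,R(z)+\frac{zq-b-k(2a+1)q}{t}-\frac{Lw}{w}
+O\Big(\frac{1+z}{t}\,\Big|q-\frac bz\Big|\Big).
$$
The definition of $q$ shows that $|q-b/z|\lesssim(1+b/z)/(1+z)^2$, and $t(1+z)\simeq t+\rho$. The new term is thus
$O((1+b/z)/(t+\rho))$, like the other two error terms. Hence \eqref{ineq} holds again, and (iv) follows from it as before.

Fix $\psi$ and $t\le\delta$. For $0<\tau<t$ put $u(\tau,r)=G_{t-\tau}^{\alpha,\beta}(\cos r,\cos\psi)$ and
$J(\tau)=\int_0^\pi U_\pm uA\,dr$. Since $u'$ vanishes at both endpoints and $U_\pm'$ vanishes at $0$, integration by parts gives
$$
\frac{dJ}{d\tau}=\int_0^\pi\big[(\partial_\tau-L)U_\pm\big]\,uA\,dr+A(\pi-)\,u(\tau,\pi)\,U_\pm'(\tau,\pi).
$$
So $\pm\,dJ/d\tau\ge0$, by (iii) and (iv). As $\tau\to t$, we have $J(\tau)\to2^{\alpha-\beta}U_\pm(t,\psi)$.
As $\tau\to0$, we use (ii) for $r\le3\pi/4$, and (i) and \eqref{gsize} for $r\ge3\pi/4$, to get
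$J(\tau)\to\Theta(\varphi)^{1/2}G_t^{\alpha,\beta}(\cos\varphi,\cos\psi)$. Since $\Theta\simeq1$ on $[0,\pi/2]$, it follows that
$$
G_t^{\alpha,\beta}(\cos\varphi,\cos\psi)\simeq(t+\pi-\psi)^{-b}\,g(t,\psi).
$$
In view of \eqref{gsize} and $\pi-\varphi\simeq1$, this is the assertion for $t\le\delta$.
The range $\delta\le t\le1$ is again covered by positivity and compactness.
\end{proof}

\end{document}
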